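\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defini}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\TIME}[1]{\mathrm{TIME}^{\mathrm{ITTM}}_{#1}}
\newcommand{\SPACE}[1]{\mathrm{SPACE}^{\mathrm{ITTM}}_{#1}}
\newcommand{\REC}{\SPACE{\mathrm{REC}}}
\newcommand{\PT}{\mathrm{P}}
\newcommand{\PS}{\mathrm{PSPACE}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\CK}{\mathrm{CK}}
\newcommand{\KO}{\mathcal{O}}

\title[Simple Snapshots and Long Computations]{Simple Snapshots and Long Computations for Infinite Time Turing Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of M. Carl's theorem that, for Infinite Time Turing Machines (ITTMs), decidability with recursive snapshots implies no countable bound on the decision time. The earlier proofs go through the theory of Infinite Time Register Machines. Ours rests on an observation about successors in the finite parts of a linear order, which lets an ITTM count through a well-order without a stack and without a record of the elements it has passed. We also recover the inequalities $\PT\neq\PS$, $\PT_{+}\neq\PS_{+}$ and $\PT_{++}\neq\PS_{++}$ for ITTMs.
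\end{abstract}

\maketitle

\section{Introduction}

Time complexity classes for ITTMs go back to Schindler \cite{Schi}. L\"owe \cite{Loe} added space complexity classes, in which a computation is charged for the complexity of what it writes, and asked whether a set that can be decided with recursive snapshots must belong to $\PT$. These classes were investigated further by Winter \cite{Wi}.

Carl answered L\"owe's question in the negative (\cite{Ca}, Theorem 8; also \cite{CaBook}, Theorem 7.2.21). Let $\sigma$ be the least ordinal with $L_{\sigma}\prec_{\Sigma_{1}}L$, which is countable. His theorem says that, for each $\alpha<\sigma$, some set of real numbers is decidable with recursive snapshots but not within time $\alpha$. The proof combines a simulation of Infinite Time Register Machines (ITRMs) by ITTMs, the cofinality of the ITRM-recognizable reals in $L_{\sigma}$, and the Jensen-Karp theorem.

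The same paper contains a second argument, the simplest that we know of in the literature, which covers all countable $\alpha$ (\cite{Ca}, Lemma 13 and Proposition 32). Its witness is the set $\WO$ of codes for well-orders. That $\WO$ has no countable time bound takes only a few lines. The work lies in deciding $\WO$ with recursive snapshots. For this, one uses the theorem of Koepke and Miller \cite{KM} that ITRMs decide $\WO$, which is proved by a backtracking search for a descending sequence, with a stack coded into a register and an analysis of that stack at limit times. One then simulates the registers on several tapes and merges the tapes.

In this paper, we keep the witness and the easy lower bound, and replace everything else. We return to the ``count-through'' algorithm of Hamkins and Lewis (\cite{HL}, Theorem 2.2), which repeatedly finds and deletes the least element of a linear order. Its snapshots are in general not recursive, since it stores the remaining part of the order. Our observation is that this storage is unnecessary. When the machine arrives at an element $n$, it just signals, for $t=n,n+1,\dots$, the successor of $n$ in the finite suborder $\{0,\dots,t\}$. At every limit time, the only number that has been signalled cofinally often is the next element of the order, and if there is no next element, there is no such number. The resulting program never backtracks, does not distinguish simple limits from limits of limits, and runs on the standard three tapes.

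The complete proof consists of Lemmas \ref{successors}--\ref{analytic} and Theorem \ref{main}. Afterwards, we show that the same program gives the singleton witnesses of \cite{Ca} and the three inequalities between time and space classes obtained there.

\section{Preliminaries}

We use the machines of \cite{HL}, which have an input tape, a scratch tape, an output tape and one head. At a limit time, the head returns to cell $0$, the machine enters a special limit state, and a cell contains $1$ if and only if it contained $1$ cofinally often before. The outputs $1000\dots$ and $0000\dots$ stand for acceptance and rejection. To \emph{flash} a cell is to set it to $1$ and then back to $0$. The input $x\subseteq\omega$ serves as an oracle: our programs never change it, and it does not count as part of a snapshot.

Two textbook facts are needed for the main theorem (see \cite{Mo}, Section 4A).

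\begin{itemize}
\item (Lusin, Sierpi\'nski) $\WO$ is $\Pi^{1}_{1}$, but it is not $\Sigma^{1}_{1}(c)$ for any real number $c$.
\item (Kleene-Brouwer normal form) For every $\Pi^{1}_{1}$ set $X$, there are linear orders $\prec_{x}$ of $\omega$, uniformly recursive in $x$, such that $x\in X$ if and only if $\prec_{x}$ is a well-order.
\end{itemize}

By shifting the field and adding two endpoints, we may and will assume that each $\prec_{x}$ has least element $1$ and greatest element $0$.

The following classes come from \cite{Schi} and \cite{Loe}; the notation is that of \cite{Ca}.

\begin{defini}
Let $X\subseteq\mathfrak{P}(\omega)$ and $f:\mathfrak{P}(\omega)\rightarrow\mathrm{On}$. Ordinals are identified with constant functions.
\begin{itemize}
\item $X\in\TIME{f}$ if some program decides $X$ and takes fewer than $f(x)$ steps on each input $x$.
\item $X\in\SPACE{f}$ if some program decides $X$ and has all its snapshots in $L_{f(x)}[x]$ on each input $x$.
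\item $X\in\REC$ if some program decides $X$ and has only recursive snapshots on each input.
\end{itemize}
The time classes for $f(x)=\omega^{\omega}$, $f(x)=\omega_{1}^{\CK,x}$ and $f(x)=\omega_{1}^{\CK,x}+\omega+1$ are called $\PT$, $\PT_{+}$ and $\PT_{++}$. The corresponding space classes are $\PS$, $\PS_{+}$ and $\PS_{++}$.
\end{defini}

We fix a recursive pairing function $\langle\cdot,\cdot\rangle$ on $\omega$.

\section{Recursive snapshots and time complexity for ITTMs}

Let $\prec$ be a linear order of $\omega$ with least element $1$ and greatest element $0$; the symbols $<$ and $\leq$ keep their usual meaning. For $1\leq n\leq t$, let
\[
s(n,t):=\text{the immediate $\prec$-successor of $n$ in }\{0,\dots,t\}.
\]
This exists because $n\prec 0$. The idea of the proof is contained in the following lemma.

\begin{lemma}\label{successors}
Let $I$ be a nonempty initial segment of $\prec$ with $0\notin I$. Order
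\[
R_{I}:=\{(n,t):n\in I,\ n\leq t<\omega\}
\]
lexicographically, using $\prec$ in the first coordinate and $<$ in the second. Then $s$ takes the value $k$ cofinally often on $R_{I}$ if and only if $k$ is the $\prec$-least element of $\omega\setminus I$.
\end{lemma}
\begin{proof}
If $k\in I$, then $s(n,t)\succ k$ for all pairs from $(k,k)$ on.

If $k\succ j$ for some $j\notin I$, then $j$ lies between $k$ and every $n\in I$, so $s(n,t)=k$ forces $n\leq t<j$. This leaves finitely many pairs, and $R_{I}$ has no last element.

Finally, let $k$ be $\prec$-least in $\omega\setminus I$, and let $(m,u)\in R_{I}$. Take any $t>\max(u,k)$, and let $n$ be the $\prec$-greatest element of $I\cap\{0,\dots,t\}$. Then $s(n,t)=k$. As $m\preceq n$ and $u<t$, the pair $(n,t)$ comes after $(m,u)$.
\end{proof}

Since the limit rule picks out exactly the cells that were flashed cofinally often, the lemma translates directly into a program.

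\begin{lemma}\label{machine}
Every $\Pi^{1}_{1}$ set belongs to $\REC$.
\end{lemma}
\begin{proof}
Given $x$, we must decide whether ${\prec}:={\prec_{x}}$ is a well-order. In the first $\omega$ steps, write $1$ to output cell $1$ and fill the scratch tape with $1$s; from then on, $1$ is the blank symbol of the scratch tape. At limit times, proceed as follows.
\begin{enumerate}
\item Search the output tape for a $1$. If there is none, or if it is in cell $0$, halt.
\item If it is in cell $n>0$, erase it and \emph{visit} $n$: for $t=n,n+1,\dots$, flash output cell $s(n,t)$.
\end{enumerate}
The $t$th iteration in (2) is called \emph{round} $(n,t)$. It is an ordinary finite Turing computation in the oracle $x$, which we let begin with a single $0$ on the scratch tape, in cell $\langle n,t\rangle$, and end with a single $0$ in cell $\langle n,t+1\rangle$. During the search in (1), we keep a $0$ in scratch cell $0$. If the machine sees a $0$ there at a limit time, it regards the search as failed and halts at once.

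We claim that the following holds at each limit time $\theta$ that is reached without a failed search.
\begin{quote}
The numbers visited so far form an initial segment $I$ of $\prec$ with $0\notin I$, and they were visited in strictly $\prec$-increasing order. The scratch tape contains only $1$s. Output cell $k$ contains $1$ if and only if $k$ is the $\prec$-least element of $\omega\setminus I$.
\end{quote}
For $\theta=\omega$, this is true with $I=\emptyset$. Let $\theta>\omega$. By induction, each earlier limit time started a visit to the $\prec$-least unvisited number, which was not $0$. This gives the first assertion. It also shows that the rounds before $\theta$ are the pairs in $R_{I}$, in lexicographic order, and that they are cofinal in $\theta$. A given scratch cell contains $0$ at the beginning of at most one round, so it contains $1$ at time $\theta$. After time $\omega$, output cell $k$ contains $1$ only while it is flashed and during the search preceding the visit to $k$, which occurs at most once. So it contains $1$ at time $\theta$ if and only if it was flashed cofinally often, and Lemma \ref{successors} proves the claim.

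As no number is visited twice, the program halts. If it does so because the search fails, then the output is $0000\dots$, and the nonempty set $\omega\setminus I$ has no $\prec$-least element. If it does so because it finds a $1$ in cell $0$, then the output is $1000\dots$ and $I=\omega\setminus\{0\}$. Since $\prec$ agrees on $I$ with the order of the visits, $\prec$ is then a well-order. Thus the output is correct.

At every limit time, the scratch tape contains at most one $0$ and the output tape at most one $1$. Any other snapshot is finitely many steps away from a limit snapshot or from the initial one. Hence all snapshots are recursive.
\end{proof}

The lower bound is the usual one, and we prove it for completeness.

\begin{lemma}\label{analytic}
(Cf. \cite{HL}, Theorem 2.7; \cite{Ca}, Proposition 32; \cite{CSW}, Lemma 3.1.) Let $P$ be a program and let $c\in\WO$ code the ordinal $\alpha$. Then the set of inputs that $P$ accepts in fewer than $\alpha$ steps is $\Sigma^{1}_{1}(c)$.
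\end{lemma}
\begin{proof}
An input $x$ is in this set if and only if there is a sequence of configurations, indexed by an initial segment of the order coded by $c$, that starts with the initial configuration for $x$, obeys $P$ at successors and the limit rule at limits, and ends in acceptance. Such a sequence is coded by a real number, and these conditions are arithmetical in that real number, $x$ and $c$.
\end{proof}

\begin{thm}\label{main}
For every countable ordinal $\alpha$, and in particular for every $\alpha<\sigma$, we have $\REC\nsubseteq\TIME{\alpha}$.
\end{thm}
\begin{proof}
By Lemma \ref{machine}, $\WO\in\REC$. Since $\WO$ is not $\Sigma^{1}_{1}(c)$ for any $c$, Lemma \ref{analytic} shows that $\WO\notin\TIME{\alpha}$.
\end{proof}

Recursive snapshots are elements of $L_{\omega+1}$, so we obtain:

\begin{corollary}
If $\alpha<\omega_{1}$ and $\beta>\omega$, then $\SPACE{\beta}\nsubseteq\TIME{\alpha}$.
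\end{corollary}

\subsection{Singletons as Witnesses}

For $\alpha<\sigma$, the first proof in \cite{Ca} produces a witness with only one element. This also follows from the lemmas above, with the help of some further classical facts. Let $\KO^{c}$ denote the hyperjump of $c$, and let $\KO:=\KO^{\emptyset}$.

\begin{itemize}
\item (Kleene, Spector; see \cite{Sa}, Chapters I and II) The relation $e\in\KO^{c}$ is $\Pi^{1}_{1}$ in $e$ and $c$. The set $\KO^{c}$ is not $\Sigma^{1}_{1}(c)$, and it computes a code for $\omega_{1}^{\CK,c}$.
\item (See \cite{Ba}, Section V.8) Every $\alpha<\sigma$ has a $\Delta^{1}_{2}$ code.
\item (By $\Pi^{1}_{1}$-uniformization; see \cite{Mo}, Section 4E) Every $\Delta^{1}_{2}$ real number is recursive in some $z$ such that $\{z\}$ is $\Pi^{1}_{1}$.
\end{itemize}

The relevance of $\Pi^{1}_{1}$ singletons to long decision times is pointed out in \cite{CSW}, Section 3.1.

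\begin{corollary}
For every $\alpha<\sigma$, there is $z\subseteq\omega$ such that $\{z\}\in\REC\setminus\TIME{\alpha}$.
\end{corollary}
\begin{proof}
Let $c$ be a $\Delta^{1}_{2}$ code for $\alpha$. Then $\KO^{c}$ is $\Delta^{1}_{2}$, so it is recursive in some $z$ for which $\{z\}$ is $\Pi^{1}_{1}$. By Lemma \ref{machine}, $\{z\}\in\REC$. If $\{z\}$ were in $\TIME{\alpha}$, it would be $\Sigma^{1}_{1}(c)$ by Lemma \ref{analytic}. Then $z$, and hence $\KO^{c}$, would be $\Delta^{1}_{1}(c)$, a contradiction.
\end{proof}

\subsection{Time Bounds Depending on the Input}

Since $\PT_{+}=\Delta^{1}_{1}$ (see \cite{Schi}, \cite{DHS}), the set $\WO$ already separates $\PT$ from $\PS$ and $\PT_{+}$ from $\PS_{+}$. For $\PT_{++}$, the argument of \cite{Ca} (Theorem 14) lets an ITRM compute a code for a level of the constructible hierarchy and use it to solve a time-bounded halting problem. We instead nest two copies of our program, which settles all three cases together.

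\begin{thm}
The set $X:=\{x\subseteq\omega:x\neq\emptyset\text{ and }\min x\in\KO^{\KO}\}$ belongs to $\REC$, but not to $\PT_{++}$. Consequently, $\PT\neq\PS$, $\PT_{+}\neq\PS_{+}$ and $\PT_{++}\neq\PS_{++}$.
\end{thm}
\begin{proof}
Suppose that a program witnesses $X\in\PT_{++}$. On the recursive inputs $\{e\}$, it halts in fewer than $\omega_{1}^{\CK}+\omega+1$ steps. This ordinal has a code recursive in $\KO$. By Lemma \ref{analytic}, $\KO^{\KO}$ is $\Sigma^{1}_{1}(\KO)$, a contradiction.

To decide $X$, first find and store $e=\min x$, rejecting if $x$ is empty. The normal form gives a linear order, recursive in $\KO$ uniformly in $e$, that is a well-order if and only if $e\in\KO^{\KO}$. Run the program of Lemma \ref{machine} for this order. Each round now asks finitely many questions of the form ``$i\in\KO$?''. By Lemma \ref{machine} again, some program $Q$ answers these with recursive snapshots.

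We run $Q$ on three extra tapes, which are kept full of $1$s outside of calls. A call has three phases: initializing these tapes from left to right, running $Q$, and refilling them from left to right. Each phase has a flag cell that contains $0$ during the phase and $1$ otherwise. At a limit time, a flag thus shows $0$ exactly if one instance of its phase has occupied a final segment of the preceding time, and in this case the machine continues the call. The extra tapes are then recursive, and the other tapes hold the finite data of the suspended round. At a limit of rounds, the extra tapes and the flags contain only $1$s, because they do so between any two rounds. The other tapes are then as in Lemma \ref{machine}, where the induction did not depend on the duration of a round. So the program decides $X$ with recursive snapshots. As the input is not consulted after $e$ is found, the finitely many tapes can simply be interleaved on the scratch tape; this respects the limit rule and preserves recursiveness.

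The inequalities follow from $\PT\subseteq\PT_{+}\subseteq\PT_{++}$ and $\REC\subseteq\PS\subseteq\PS_{+}\subseteq\PS_{++}$.
\end{proof}

\section{Further Work}

We have dealt only with the comparison of space and time. The separations between different space classes in \cite{Ca} use other methods and are not reproved here. Neither is the fact that countable decision times lie below $\sigma$, which Theorem \ref{main} does not need, as it covers every countable bound.

The program of Lemma \ref{machine} uses far less than arbitrary recursive snapshots: at all times, the set of $1$s on each of its two writable tapes is finite or cofinite. We do not know whether this is a real restriction.

\begin{question}
Can every set in $\REC$ be decided by a program with finitely many writable tapes, each of which always holds a finite or cofinite set?
\end{question}

\end{document}
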